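# Integrability and linearizability conditions for cubic Lotka-Volterra systems with odd resonances in any dimension

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study integrability and linearizability at the origin for systems in $\mathbb C^n$ with a resonant diagonal linear part and a homogeneous nonlinearity. We give necessary and sufficient conditions for both problems, in every dimension and degree, when the weights of the nonlinear terms lie in a set $\{-k,0,k,2k,\dots\}$.

For three-dimensional cubic Lotka-Volterra systems this settles all resonances $(\lambda:-1:\nu)$ and $(1:\mu:1)$ with odd entries, where $\lambda,\nu>0>\mu$. At the resonance $(1:-1:1)$ it covers every homogeneous cubic nonlinearity that leaves the $y$-axis invariant. The proofs use no computer algebra.

## 1 INTRODUCTION

Our starting point is the family of cubic Lotka-Volterra equations

$$\dot x=x(\lambda+F_1),\qquad \dot y=y(\mu+F_2),\qquad \dot z=z(\nu+F_3),\tag{1.1}$$

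where the $F_i$ are quadratic forms in $x,y,z$ and $\lambda,\nu>0>\mu$ are integers. Equations of this type model interacting populations and chemical reactions. Two independent first integrals determine their local orbits, so one wants to know for which coefficients such integrals exist.

In the plane, resonant quadratic Lotka-Volterra systems were studied in [6, 8, 10], and cubic ones with $(1:-q)$-resonance in [4, 11]. For quartic systems with $q\equiv2\pmod 3$, Liu, Chen and Chen [9] obtained necessary and sufficient conditions when $q=2,5,8$.

In three dimensions, resonances have been treated one at a time. For quadratic systems, Aziz and Christopher [1] classified $(1:-1:1)$, $(2:-1:1)$ and $(1:-2:1)$. The resonances $(3:-1:2)$ and $(1:-3:1)$ followed in [2] and [12]. The closest work is that of Saber and Aziz [13], who gave the conditions for (1.1) with $(1:-1:1)$-resonance. They obtain necessity by computing obstructions to a fixed order and decomposing the resulting ideal by machine.

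Here we treat infinitely many resonances, dimensions and degrees together. Theorem 1 characterizes integrability and linearizability by finitely many identities between Lie brackets. Its hypothesis holds, after reversing time if necessary, for all the families in [1, 2, 9, 12, 13]. Theorem 2 turns it into explicit conditions on the coefficients of Lotka-Volterra systems with $(p_1:\dots:p_{n-1}:-1)$-resonance. The $p_i$ may be any positive odd integers in the cubic case, and any positive integers in the quadratic case. Cubic systems with an even $p_i$ are not covered in general.

## 2 Background

Consider the system

$$\dot x_i=\lambda_ix_i+P_i(x),\qquad i=1,\dots,n.\tag{2.1}$$

The $P_i\in\mathbb C[x]$ are homogeneous of degree $d+1\ge2$. The $\lambda_i$ are nonzero integers, and both signs occur.

**Definition** (as in [1, 13]). System (2.1) is *integrable* at the origin if an analytic change of coordinates tangent to the identity brings it to $\dot x_i=\lambda_ix_i\zeta(x)$ with $\zeta(0)=1$. It is *linearizable* if one can take $\zeta=1$.

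### 2.1 Weights and normal forms

We assume throughout:

**(H)** There is an integer $k>0$ such that $\langle\alpha,\lambda\rangle-\lambda_i\in\{-k,0,k,2k,\dots\}$ whenever $x^\alpha$ occurs in $P_i$.

Hypothesis (H) holds with $k=d$ in the following two situations.

1. The system is of Lotka-Volterra type, that is, $x_i\mid P_i$. All its negative eigenvalues equal $-1$, and $d\mid\lambda_i+1$ for all $i$.
2. The eigenvalues are $p>0$ and $-1$, with any multiplicities, $d\mid p+1$, and the eigenspace of $-1$ is invariant.

For cubic systems with $(1:-1:1)$-resonance, the second class has 28 of the 30 possible coefficients, while (1.1) has 18.

Put $S=\frac1k\sum\lambda_ix_i\partial_{x_i}$. A function $f$ has *weight* $j$ if $Sf=jf$, and a vector field $W$ has weight $j$ if $[S,W]=jW$. After division by $k$, the vector field of (2.1) becomes

$$X=S+V,\qquad V=A+X_0+X_1+X_2+\cdots.\tag{2.2}$$

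The sum is finite, $A$ has weight $-1$, and $X_j$ has weight $j$. We write $N=[A,\,\cdot\,]$, so that $NS=A$.

There are $n-1$ independent monomials of weight zero. A polynomial field that kills them is parallel to $S$, and hence is a polynomial multiple of $S$.

We use two classical results.

* *Poincaré-Dulac theorem* (see [14]). The field $X$ is formally conjugate to a normal form $S+X'$ with $[S,X']=0$. If one normal form is linear, then all are.
* *Bruno's theorem* [3], for integer eigenvalues. If the normal forms have the shape $\zeta S$, then some normalizing transformation converges.

### 2.2 First integrals

We need to test integrability in more than one ring. Let $R=\bigoplus_{j\in\mathbb Z}R_j$ be a graded algebra on which $S$ acts by the grading. Let $V$ be a sum of derivations with weights as in (2.2). We also allow $R$ to be completed in the direction of positive weights, and then the sum $V$ may be infinite.

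**Definition.** The pair $(S,V)$ is *unobstructed* on $R$ if every $w\in R_0$ extends to a series $H=w+\varepsilon H_1+\cdots\in R[[\varepsilon]]$ with $(S+\varepsilon V)H=0$.

Let $\pi$ be the projection onto $R_0$. Let $K$ be $S^{-1}$ on nonzero weights and zero on $R_0$. Define operators on $R_0$ by

$$\Omega_l=\pi V(-KV)^{l-1},\qquad l\ge1.$$

Each $\Omega_l$ is a finite combination of products of $A$ and the $X_j$, with rational coefficients that do not depend on $R$.

**Lemma 1.**

(i) The pair $(S,V)$ is unobstructed if and only if all $\Omega_l$ vanish on $R_0$.

(ii) System (2.1) is integrable if and only if $(S,V)$ is unobstructed on the algebra $\mathcal P$ spanned by the monomials of integer weight.

**Proof.** (i) The series $H(w)=\sum_{l\geq 0}\varepsilon^l(-KV)^lw$ satisfies $(S+\varepsilon V)H(w)=\sum_{l\geq 1}\varepsilon^l\Omega_lw$. This proves one direction.

Conversely, suppose the pair is unobstructed and take a solution starting with $w$. By successively subtracting $\varepsilon^l$ times a solution starting with $\pi H_l$, we arrange that $\pi H_l=0$ for all $l\ge1$. The solution is then $H(w)$, so $\Omega_lw=0$.

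(ii) Suppose (2.1) is integrable. Every monomial $w$ of weight zero is the leading term of a first integral. Since $X$ preserves degrees modulo $d$ and weights modulo $1$, we may take this integral to be $\sum H_l$, with $H_l\in\mathcal P$ homogeneous of degree $\deg w+ld$. Then $\sum\varepsilon^lH_l$ is the required series.

Conversely, if all $\Omega_l$ vanish, every such $w$ is the leading term of a formal first integral. This remains true for any normal form $S+X'$. The weight zero part of such an integral is then killed by both $S$ and $X'$. Suppose $X'$ had a homogeneous part not parallel to $S$. The first such part would kill every $w$, which is impossible. Hence the normal form is $\zeta S$, and Bruno's theorem applies. ∎

## 3 Mechanisms for integrability and linearizability

### 3.1 Removing the negative weight

It is classical that terms whose weights all have the same sign produce no resonances. For this and other Lie algebraic criteria for linearizability, see Cresson and Palafox [7]. The next lemma uses the flow of $A$ to reach that situation.

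**Lemma 2.** In the setting of Section 2.2:

(i) If $N^jX_j=0$ for all $j\ge0$, then $(S,V)$ is unobstructed.

(ii) If $(S,V)$ is unobstructed and $N^jX_j=0$ for $0\le j<m$, then $N^mX_m$ kills $R_0$.

**Proof.** Since $NS=A$ and $NA=0$,

$$e^{-\varepsilon A}(S+\varepsilon V)e^{\varepsilon A}=S+\sum_{j,l\ge0}\frac{(-1)^l\varepsilon^{l+1}}{l!}N^lX_j.\tag{3.1}$$

The automorphism $e^{\varepsilon A}$ is the identity modulo $\varepsilon$. We may therefore look for series $H$ killed by the right side. Note that $N^lX_j$ has weight $j-l$.

In (i), every nonzero term of the sum has positive weight. So the $H_l$ can be found recursively, with positive weights only.

In (ii), the terms of order at most $m$ in $\varepsilon$ have positive weight. By induction, $H_1,\dots,H_m$ contain no negative weights. The term of order $m+1$ is $(-1)^mN^mX_m/m!$ plus terms of positive weight. The weight zero part of the equation at order $m+1$ is thus $(N^mX_m)w=0$. ∎

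### 3.2 A rigidity lemma

The next lemma reduces infinitely many obstructions to finitely many identities. Its first step uses Lüroth's theorem, a tool applied to centre problems by Christopher [5].

Let $\mathcal O$ be the ring of holomorphic functions on a polydisc with coordinates $u$ and $v=(v_1,\dots,v_{n-2})$.

**Lemma 3.** Let

$$\Phi=Y+\sum_{j\ge0}\phi_jY^{-j},\qquad \Psi=\sum_{j\ge1}\psi_jY^{-j}\ne0$$

be finite sums with coefficients in $\mathcal O$. Expand $\Psi=\sum_{j\ge1}f_j\Phi^{-j}$ in $\mathcal O[[Y^{-1}]]$. If every $f_j$ is a polynomial in $u$ of degree at most $j$, then every $\phi_j$ is a polynomial in $u$ of degree at most $j+1$.

**Proof.** By continuity it suffices to fix a value of $v$ for which $\Psi\not\equiv0$. Let $\mathbb K$ be an algebraic closure of the field generated over $\mathbb C(u)$ by the $\phi_j$ and $\psi_j$.

*Step 1: $\mathbb K(\Phi,\Psi)=\mathbb K(Y)$.* By Lüroth's theorem the left side is $\mathbb K(\omega)$, and we may assume $\omega(\infty)=\infty$. At every pole of $\omega$, the pair $(\Phi,\Psi)$ takes the same value as at $Y=\infty$, namely $(\infty,0)$. The only finite point where $\Phi$ can be infinite is $Y=0$, and $\Psi$ is infinite there. So $\omega$ has its only pole at $\infty$. That pole is simple, because the pole of $\Phi$ is simple. Hence $\omega$ has degree one.

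*Step 2: the coefficients are rational in $u$.* Let $\sigma$ be an automorphism of $\mathbb K$ over $\mathbb C(u)$. Define $\chi\in Y+\mathbb K[[Y^{-1}]]$ by $\Phi^\sigma(\chi)=\Phi$. Since $\sigma$ fixes the $f_j$, we also have $\Psi^\sigma(\chi)=\Psi$. Step 1, applied to $(\Phi^\sigma,\Psi^\sigma)$, shows that $\chi$ is a rational function of $\Phi$ and $\Psi$, and hence of $Y$.

Every zero of $\chi$ is a pole of $\Psi$, so $\chi$ vanishes exactly at $0$. Every pole of $\chi$ is a pole of $\Phi$, so its only pole is $\infty$. Therefore $\chi=Y$, and $\sigma$ fixes all $\phi_j$ and $\psi_j$. The elements of $\mathbb K$ fixed by every such $\sigma$ form the field $\mathbb C(u)$.

*Step 3: the poles.* We may assume $\Phi\ne Y$. Either put $u=u_0+t$ and $e=0$, where $u_0\in\mathbb C$, or put $u=1/t$ and $e=1$. In both cases $f_j=O(t^{-ej})$ as $t\to0^+$. Let $c$ be the least real number such that $\phi_j=O(t^{-c(j+1)})$ for all $j$. We must show that $c\le e$.

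Suppose $c>e$. For a suitable real $\gamma$ we have coefficientwise limits

$$\Phi_t=t^c\Phi(t^{-c}Y)\to\Phi_*\ne Y,\qquad \Psi_t=t^\gamma\Psi(t^{-c}Y)\to\Psi_*\ne0.$$

Moreover $\Psi_t=\sum t^{\gamma+cj}f_j\Phi_t^{-j}$. Each coefficient of this expansion is a polynomial in the coefficients of $\Phi_t$ and $\Psi_t$, so it tends to the corresponding coefficient for $(\Phi_*,\Psi_*)$. It is also $O(t^{\gamma+(c-e)j})$, so the limit is zero for large $j$.

Thus $\Psi_*$ is a nonconstant polynomial in $1/\Phi_*$. The Laurent polynomial $\Phi_*$ has at least two terms, so it has a zero in $\mathbb C\setminus\{0\}$. This zero is a pole of the Laurent polynomial $\Psi_*$, a contradiction. ∎

## 4 Integrability and linearizability conditions

**Theorem 1.** Assume (H). System (2.1) is integrable at the origin if and only if $X_0=g_0S$ for a polynomial $g_0$ and one of the following conditions holds.

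1) $A=0$.

2) $A$ and all the $X_j$ are polynomial multiples of $S$.

3) $A\wedge S\ne0$, and there are rational functions $\varphi_j$ with
$$X_j=(A\varphi_j)S-j\varphi_jA\qquad(j\ge1).$$

4) $A\wedge S\ne0$, and there are rational functions $g_j,h_j$ with
$$Ag_0=0,\qquad N^jX_j=g_jS+h_jA,\qquad Ag_j=Ah_j=0\qquad(j\ge1),\tag{4.1}$$
such that the polynomial $G=1+\sum_{j\ge0}\frac{g_j}{(j+1)!}s^{j+1}$ in an indeterminate $s$ satisfies
$$\sum_{j\ge1}\frac{s^{j-1}}{j!}\Big(j\,(N^{j-1}X_j)G-h_j\,(G-s\,\partial_sG)\Big)=0.\tag{4.2}$$
Here vector fields act on the coefficients of $G$.

Furthermore, (2.1) is linearizable if and only if $N^jX_j=0$ for all $j\ge0$.

The functions $\varphi_j,g_j,h_j$ are determined by linear algebra when they exist, so each condition is a finite check.

**Proof.** Since $\Omega_1=X_0$, integrability forces $X_0=g_0S$. We assume this and distinguish three cases.

**Case 1: $A=0$.** For $w$ of weight zero, $V(-KV)^{l-1}w$ contains only positive weights. So all $\Omega_l$ vanish.

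**Case 2: $A=\alpha S\ne0$.** If every $X_j$ is parallel to $S$, the system is integrable. Otherwise let $X_m$ be the first that is not, and choose $w\in\mathcal P$ of weight zero with $X_mw\ne0$. The part of lowest weight in $Vw$ is $X_mw$. As long as the lowest weight is positive, applying $-VK$ multiplies the lowest part by $-\alpha$. Hence $\Omega_{m+1}w=(-\alpha)^mX_mw\ne0$.

**Case 3: $A\wedge S\ne0$.** We show that integrability is equivalent to 3) or 4).

*Local coordinates.* Take a point outside the coordinate hyperplanes at which $A$ and $S$ are independent. Since $[S,A]=-A$, the field $S$ induces a nonvanishing field on the local space of orbits of $A$. So there is a nonvanishing function $Y$ with $AY=0$ and $SY=-Y$. The fields $S$ and $A/Y$ commute. We can therefore complete $Y$ to local coordinates $(Y,u,v)$ in which

$$S=-Y\partial_Y,\qquad A=Y\partial_u.$$

Let $R=\mathcal O((Y^{-1}))$, with $R_j=Y^{-j}\mathcal O$. The $\Omega_l$ are differential operators, and $n-1$ monomials of weight zero can replace $(u,v)$ as local coordinates. So $\Omega_l$ kills all polynomials of weight zero if and only if it kills $\mathcal O$. By Lemma 1, integrability is equivalent to $(S,V)$ being unobstructed on $R$.

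Denote $u$-derivatives by primes or by superscripts in parentheses. We can write

$$X_j=Y^{-j}\big(-j\phi_j\,\partial_u+b_j\cdot\partial_v+(r_j-\phi_j')\,Y\partial_Y\big)\tag{4.3}$$

with $\phi_j,r_j\in\mathcal O$ and $b_j\in\mathcal O^{n-2}$. For $j\ge1$ this defines $\phi_j,b_j,r_j$. For $j=0$ we take $b_0=0$, $r_0=0$ and $\phi_0'=g_0$. Induction on $l\geq1$ gives

$$N^lX_j=Y^{l-j}\Big(\big((l-j)\phi_j^{(l)}-l\,r_j^{(l-1)}\big)\partial_u+b_j^{(l)}\cdot\partial_v+\big(r_j^{(l)}-\phi_j^{(l+1)}\big)Y\partial_Y\Big).\tag{4.4}$$

Introduce the finite sums

$$\Phi=Y+\sum_{j\ge0}\phi_jY^{-j},\qquad b=\sum_{j\ge1}b_jY^{-j-1},\qquad r=\sum_{j\ge1}r_jY^{-j}.$$

With subscripts on $\Phi$ denoting partial derivatives,

$$V=Y\big(\Phi_Y\partial_u+b\cdot\partial_v+(r-\Phi_u)\partial_Y\big).$$

*A change of variable.* Put $Z=\Phi$, so that $R=\mathcal O((Z^{-1}))$. In the variables $(Z,u,v)$,

$$\frac{Z}{Y\Phi_Y}(S+\varepsilon V)=-Z\partial_Z+\varepsilon Z\big(\partial_u+\tilde b\cdot\partial_v+\tilde r\,\partial_Z\big),$$

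where

$$\tilde b=\frac b{\Phi_Y}=\sum_{j\ge1}\tilde b_jZ^{-j-1},\qquad \tilde r=r+\frac{b\cdot\Phi_v}{\Phi_Y}=\sum_{j\ge1}\tilde r_jZ^{-j}.$$

Multiplication by a unit does not change first integrals, and the ring of weight zero is still $\mathcal O$. So the new pair is unobstructed exactly when the old one is.

The new pair has the form (4.3), with all $\phi_j=0$ and with $\tilde b_j,\tilde r_j$ in place of $b_j,r_j$. By (4.4), its field $N^jX_j$ kills $\mathcal O$ if and only if $\tilde b_j^{(j)}=0$ and $\tilde r_j^{(j-1)}=0$. In that case the field is zero. Lemma 2 and induction on $j$ show that integrability is equivalent to

$$\tilde b_j^{(j)}=0,\qquad\tilde r_j^{(j-1)}=0\qquad\text{for all }j\ge1.\tag{4.5}$$

*Reduction to finitely many conditions.* If $b=0$ and $r=0$, then (4.5) holds. By (4.3) this case is exactly condition 3), with $\varphi_j=\phi_jY^{-j-1}$.

Suppose now that $(b,r)\ne0$ and (4.5) holds. If a component of $b$ is nonzero, let $\Psi$ be its antiderivative in $Y$ without constant term. Then $\partial_Z\Psi$ is the same component of $\tilde b$. If $b=0$, let $\Psi=r=\tilde r$. In both cases Lemma 3 applies, so each $\phi_j$ is a polynomial in $u$ of degree at most $j+1$.

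Give $u$ and $Y$ degree one. Let $\mathcal F_m$ consist of the series $\sum_{i\le m}a_iY^i\in R$ in which $a_i$ is a polynomial in $u$ of degree at most $m-i$. We have just shown that $\Phi\in\mathcal F_1$. Condition (4.5) says that $\tilde b$ and $\tilde r$, as series in $Z$, belong to $\mathcal F_{-2}$.

Whenever $\Phi\in\mathcal F_1$, both $\Phi/Y$ and $\Phi_Y$ are units of $\mathcal F_0$ with leading coefficient $1$. Successive comparison of leading coefficients then shows that $\mathcal F_m$ is the same whether it is defined using $Y$ or $Z$. Hence the system is integrable if and only if 3) holds or

$$\Phi\in\mathcal F_1,\qquad b\in\mathcal F_{-2},\qquad \Phi_Y\,r+b\cdot\Phi_v\in\mathcal F_{-2}.\tag{4.6}$$

*Translation into brackets.* Conditions (4.6) imply $r\in\mathcal F_{-1}$. By (4.4), the field $N^jX_j$ is a combination of $S$ and $A$ if and only if $b_j^{(j)}=0$. In that case

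$$h_j=-j\,r_j^{(j-1)}/Y,\qquad g_j=\phi_j^{(j+1)}-r_j^{(j)}.$$

Therefore (4.1) is equivalent to the three inclusions $\Phi\in\mathcal F_1$, $b\in\mathcal F_{-2}$ and $r\in\mathcal F_{-1}$.

Assume these inclusions and put $s=u/Y$. The $g_j$ depend only on $v$. The parts of degrees $1,0,-1,-2$ of $\Phi,\Phi_Y,r,b$ are, respectively,

$$YG,\qquad G-s\,\partial_sG,\qquad-\sum_{j\ge1}\frac{s^{j-1}}{j!}h_j,\qquad Y^{-2}\sum_{j\ge1}\frac{s^{j-1}}{(j-1)!}b_j^{(j-1)}.$$

By (4.4), $N^{j-1}X_j$ acts on functions of $v$ as $Y^{-1}b_j^{(j-1)}\cdot\partial_v$. So the part of degree $-1$ of $\Phi_Yr+b\cdot\Phi_v$ is the left side of (4.2). Its coefficients as a polynomial in $s$ do not depend on $u$. Hence (4.6) is equivalent to condition 4).

**Linearizability.** Put $\varepsilon=1$ in (3.1). This is a formal conjugacy, and $N^lX_j$ has degree $(l+1)d+1$. If all $N^jX_j$ vanish, every nonlinear term has positive weight. Removing such terms degree by degree creates only terms of positive weight. So the normal form is linear, and Bruno's theorem gives convergence.

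Otherwise let $m$ be least with $N^mX_m\ne0$. Up to degree $(m+1)d+1$, the only nonlinear term of nonpositive weight is $(-1)^mN^mX_m/m!$, and it has exactly that degree. The same procedure gives a normal form containing this term. So the system is not linearizable. ∎

The theorem is especially simple for cubic Lotka-Volterra systems with eigenvalues $\pm1$, of any multiplicities, because then $X_j=0$ for $j\geq 2$.

**Corollary.** Suppose $V=A+X_0+X_1$. The system is integrable if and only if $X_0=g_0S$ and $[A,X_1]=g_1S$ for polynomials $g_0,g_1$, and one of the following holds:

* $S\wedge A\wedge X_1=0$;
* $g_0$ and $g_1$ are killed by both $A$ and $X_1$.

It is linearizable if and only if $X_0=[A,X_1]=0$. In dimension three, an integrable system with $S\wedge A\wedge X_1\neq0$ is linearizable.

**Proof.** Modulo multiples of $S$ we have $[\alpha S,X_1]\equiv\alpha X_1$ and $[A,\beta S-\varphi A]\equiv(\beta-A\varphi)A$. So conditions 1)–3) together give the first alternative.

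In condition 4), equation (4.2) reads $X_1G=h_1(G-s\,\partial_sG)$. Setting $s=0$ gives $h_1=0$, and the rest gives the second alternative.

In dimension three, a function killed by three independent fields is constant. Since $g_0$ and $g_1$ vanish at the origin, they are then zero. ∎

## 5 Lotka-Volterra systems

We now make the conditions explicit for

$$\dot x_i=x_i(p_i+F_i)\quad(1\le i\le n-1),\qquad \dot y=y(-1+F_0).\tag{5.1}$$

Here the $F_i$ are forms of degree $d$, and the $p_i$ are positive integers with $d\mid p_i+1$. The cubic case is $d=2$.

For a monomial $M=x^\alpha y^{d-|\alpha|}$, let $F_{i,M}$ be its coefficient in $F_i$. Put

$$j_M=\frac1d\sum_i\alpha_i(p_i+1)-1,\qquad q_M=F_{0,M},\qquad \beta_M=\frac1d\big(F_{i,M}+p_iF_{0,M}\big)_{1\le i\le n-1},$$

$$\kappa=q_{y^d},\qquad\tau=\beta_{y^d},\qquad t_M=\langle\alpha,\tau\rangle.$$

The monomial $M$ contributes to $V$ the field of weight $j_M$

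$$V_M=M(B_M-q_MS),\qquad B_M=\sum_i\beta_{M,i}\,x_i\partial_{x_i}.$$

Let $\mathcal M$ be the set of monomials $M\ne y^d$ with $V_M\ne0$. Below, $M$ always ranges over $\mathcal M$.

**Theorem 2.** System (5.1) is integrable at the origin if and only if $\beta_M=0$ whenever $j_M=0$, and one of the following conditions holds.

1) $\kappa=0$ and $\tau=0$.

2) Whenever $j_M\ge1$, the vector $(\beta_M,q_M)$ is a multiple of $(j_M\tau,\;t_M-\kappa)$.

3) $\kappa\ne0$, and all of the following hold:

* $t_M/\kappa\in\{0,1,\dots,j_M+1\}$ for every $M$;
* $\kappa\beta_M=-j_Mq_M\tau$ whenever $t_M=0$;
* $\kappa\beta_M=q_M\tau$ whenever $t_M=(j_M+1)\kappa$;
* the field $\sum_{t_M=\kappa}V_M$ kills the form $Q=\kappa y^d+\sum_{t_M=0}q_MM$.

4) $\kappa=0$, and all of the following hold:

* $t_M=0$ for every $M$;
* $q_M=0$ whenever $j_M=1$;
* the field $\sum_{j_M=1}V_M$ kills the form $\sum_{j_M=0}q_MM$.

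Furthermore, (5.1) is linearizable if and only if every $M$ has $j_M\ge1$ and is of one of the following types.

(a) $t_M=\kappa$ and $q_M=0$.

(b) $t_M=l\kappa$ for an integer $l$ with $2\le l\le j_M$.

(c) $t_M=(j_M+1)\kappa$ and $\kappa\beta_M=q_M\tau$.

**Proof.** Put $\eta=y^d$ and $T=\sum\tau_ix_i\partial_{x_i}$, so that $A=\eta(T-\kappa S)$. We drop the index $M$. With $e=t-(j-l)\kappa$,

$$N\big(M\eta^l(B-qS)\big)=M\eta^{l+1}\big(eB-qT-(e-\kappa)qS\big).$$

Put $w=M\eta^j$ and $\Pi=\prod_{l=2}^j(t-l\kappa)$. For $j\ge1$, iteration gives

$$N^jV_M=\Pi\,w\,\big((t-\kappa)B-jqT-(t-(j+1)\kappa)qS\big),\tag{5.2}$$

$$N^{j-1}V_M\equiv\Pi\,(w/\eta)\,B\pmod{S,T}.\tag{5.3}$$

Different $M$ give different monomials $w$, so their contributions cannot cancel. The right side of (5.2) vanishes exactly in cases (a), (b) and (c). This proves the statement on linearizability.

For integrability, $X_0$ is parallel to $S$ exactly when $\beta_M=0$ for $j_M=0$. Assume this.

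If $\tau=0$, then $A=-\kappa\eta S$. By Theorem 1, the system is integrable if and only if $\kappa=0$ or all $\beta_M=0$. This agrees with the list. From now on let $\tau\ne0$.

**Case 1: condition 3) of Theorem 1.** The field $X_j$ is a combination of $S$ and $A$ exactly when $\beta_M=jc_M\tau$, with a constant $c_M$, for all $M$ of weight $j$. Comparing coefficients of $A$ gives $\varphi_j=-\sum c_MM/\eta$. Comparing coefficients of $S$ then gives $q_M=c_M(t_M-\kappa)$. This is condition 2).

**Case 2: condition 4) of Theorem 1, with $\kappa\ne0$.** A monomial $M$ contributes a multiple of $w$ to $g_j$ and a multiple of $w/\eta$ to $h_j$. We have $Aw=t\eta w$ and $A(w/\eta)=(t-\kappa)w$.

For $j=0$, (4.1) therefore requires $t=0$. This agrees with 3), where $t=\kappa$ would force $q=0$ and hence $M\notin\mathcal M$. For $j\ge1$, (5.2) shows that (4.1) amounts to the following.

* If $t\notin\{0,\kappa\}$, then $N^jV_M=0$. So $M$ is of type (b) or (c).
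* If $t=0$, then $\kappa\beta=-jq\tau$. The contribution to $h_j$ is zero, and that to $g_j$ is $-(j+1)!\,(-\kappa)^jqw$. The last formula also holds for $j=0$.
* If $t=\kappa$, there is no restriction. The contribution to $g_j$ is zero, and that to $h_j$ is $-j\Pi qw/\eta$, where $\Pi=(j-1)!\,(-\kappa)^{j-1}$.

Both $S$ and $T$ kill the coefficients of $G$. By (5.3), only the monomials with $t=\kappa$ contribute to (4.2), which becomes

$$\sum_{t_M=\kappa}(-\kappa\eta s)^{j_M-1}M\big(B_MG+q_M(G-s\,\partial_sG)\big)=0.$$

All coefficients of this polynomial in $s$ have weight $1$. We lose nothing by substituting $s=-1/(\kappa\eta)$, since distinct powers of $s$ then have distinct weights. The substitution turns $G$ into $Q/(\kappa\eta)$ and $G-s\,\partial_sG$ into $-SQ/(\kappa\eta)$. As $B_M\eta=0$, the equation becomes $\sum_{t_M=\kappa}V_MQ=0$. This is condition 3).

**Case 3: condition 4) of Theorem 1, with $\kappa=0$.** If $t\ne0$, then (4.1) forces $N^jV_M=0$ as above, and hence $V_M=0$. So all $t_M$ vanish, and $\Pi=0$ for $j\ge2$. By (5.2), condition (4.1) then holds with

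$$G=1+g_0s,\qquad g_0=-\sum_{j_M=0}q_MM,\qquad h_1=-\sum_{j_M=1}q_MM,$$

and $h_j=0$ for $j\ge2$. By (5.3), equation (4.2) reduces to $sX_1g_0-h_1=0$. This is condition 4). ∎

**The resonance $(1:-1:1)$.** For (1.1), the monomials $xy$ and $yz$ have $j_M=0$, while $x^2,xz,z^2$ have $j_M=1$. Record the types of the last three in this order, writing $0$ for an absent monomial. Cases 1, 2, 3, 5, 6 and 7 of [13] correspond, respectively, to the linearizable patterns

$$(a,a,a),\quad(0,0,a),\quad(0,c,a),\quad(c,0,a),\quad(0,a,c),\quad(0,a,0).$$

Case 4 of [13] is condition 1) of Theorem 2, and its Darboux family 8A falls under condition 2).

**The resonance $(3:-1:1)$.** Consider

$$\begin{aligned}
\dot x&=x(3-y^2-3c_1yz+c_3xy+c_4xz+c_5x^2),\\
\dot y&=y(-1+y^2+c_1yz-c_1c_2xz+c_6x^2),\\
\dot z&=z(1-y^2-c_1yz+2c_2xy+c_1c_2xz+c_7x^2).
\end{aligned}$$

Here $\kappa=1$, $\tau=(1,0)$, and $t_M$ is the exponent of $x$ in $M$. The form $Q=y^2+c_1yz$ satisfies $V_{xy}Q=c_1c_2xy^2z=-V_{xz}Q$. By condition 3), the system is integrable for all $c_1,\dots,c_7$.

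If $c_1c_2\ne0$, it is not linearizable and satisfies neither 1) nor 2). By the Corollary, no integrable system (1.1) with $(1:-1:1)$-resonance behaves in this way.
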